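\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\od}{\mathfrak n}
\newcommand{\bd}{\mathbf d}
\newcommand{\Car}{\mathcal C}
\newcommand{\fr}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}

\title{The distribution of $a$-numbers of cyclic $\ell$-covers\\ over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a prime $\ell$ and a finite field $\F_q$ of characteristic $p$ with $q\equiv 1 \pmod \ell$. We show that, as $g\to\infty$, the Cartier operator of almost every $\ell$-cyclic cover of $\PP^1$ of genus $g$ has rank within $O(\log g)$ of the upper bound imposed by its ramification. When $p\not\equiv 1\pmod\ell$, almost every cover attains the bound exactly. We deduce the limiting distribution of $a(C)/g$ on the full moduli space, and that almost all hyperelliptic curves have $a$-number $O(\log g)$. The field is not assumed to be large. The proof rests on a rigidity property of Frobenius orbits, which makes the conjugate points of a random place of large degree behave almost like independent generic points.
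\\
\\
{\bf Keywords:} curves over finite fields, cyclic covers, Cartier operator, $a$-number, arithmetic statistics
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

Let $\ell$ be a prime, and let $\F_q$ be a finite field of characteristic $p$ with $q\equiv1\pmod\ell$. We keep $q$ fixed and ask what a typical $\ell$-cyclic cover $C\to\PP^1$ of large genus $g$ looks like. For the number of $\F_q$-points, the answer was found by Kurlberg and Rudnick \cite{KR} when $\ell=2$, by Bucur, David, Feigon and Lal\'in \cite{BDFL} on components of the moduli space $\mathcal H_{g,\ell}$ of such covers, and by Bucur, David, Feigon, Kaplan, Lal\'in, Ozman and Wood \cite{source} on all of $\mathcal H_{g,\ell}$. That statistic depends only on the behavior of $C$ above $q+1$ places.

This paper treats, in the same family and the same limit, an invariant of the Jacobian that is global in nature. The \emph{$a$-number} of $C$ is
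\[
a(C)=\dim \operatorname{Hom}(\alpha_p,\operatorname{Jac}(C))=\dim\ker\bigl(\Car : H^0(C,\Omega^1)\to H^0(C,\Omega^1)\bigr),
\]
computed over $\overline{\F}_q$, where $\Car$ is the Cartier operator (see \cite{Oda} and \cite[Section 1]{Elkin}). It vanishes exactly when $C$ is ordinary. The loci on which it jumps are cut out by minors whose degrees grow with $g$. For fixed $q$ the Lang--Weil estimates say nothing about these loci, and a priori they could contain most of $\mathcal H_{g,\ell}(\F_q)$.

The ramification of $C$ forces a lower bound on $a(C)$. Write $C$ as $y^\ell=f(x)$. For $1\le b\le\ell-1$, let $d_b$ be the number of points of $\PP^1(\overline\F_q)$ at which the order of $f$ is congruent to $b$ modulo $\ell$. The eigenspaces of the covering group on $H^0(C,\Omega^1)$ have dimensions
\begin{equation}\label{eq:hi}
h_i=\sum_{b=1}^{\ell-1}\fr{\frac{ib}{\ell}}d_b-1 \qquad (1\le i\le \ell-1),
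\end{equation}
where $\fr{\cdot}$ is the fractional part and indices are read modulo $\ell$. Since $\Car$ maps the eigenspace of index $pi$ to that of index $i$, we have
\[
a(C)\ \ge\ a_0(C):=\sum_{i=1}^{\ell-1}\max(h_{pi}-h_i,0)=\frac12\sum_{i=1}^{\ell-1}|h_{pi}-h_i|.
\]
Note that $a_0(C)=0$ if $p\equiv1\pmod\ell$, and in particular if $\ell=2$.

We now state our results. Throughout, $g$ is large and $\ell-1$ divides $2g$. We write $\Prob$ for the probability measure on $\mathcal H_{g,\ell}(\F_q)$ in which a cover has weight proportional to $1/|\mathrm{Aut}(C)|$. Implied constants may depend on $q$ and $\ell$.

\begin{thm}\label{thm:main}
Let $\ell$ be a prime, and let $q\equiv1\pmod\ell$ be any power of a prime $p$. Then
\[
\Prob\bigl(a(C)\le a_0(C)+6\ell p^3\log_q g\bigr)=1-O\Bigl(\frac{\log g}{g}\Bigr).
\]
If $p\not\equiv1\pmod\ell$, then
\[
\Prob\bigl(a(C)=a_0(C)\bigr)=1-O\Bigl(\frac{\log g}{g}\Bigr).
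\]
\end{thm}

For hyperelliptic curves the proof also gives an exponential tail bound.

\begin{cor}\label{cor:hyp}
Let $\ell=2$, and let $q$ be any power of an odd prime $p$. There is a constant $c=c(q)>0$ such that, for all $T\ge0$,
\[
\Prob\bigl(a(C)\ge T\bigr)\ll g^2q^{-T/(2p^3)}+\exp(-cg/\log g).
\]
In particular, for every $s\geq 1$ the average of $a(C)^s$ is $O_s((\log g)^s)$.
\end{cor}

Finally, we obtain the distribution of the $a$-number on the whole moduli space.

\begin{thm}\label{thm:law}
Let $\ell$, $p$ and $q$ be as in Theorem \ref{thm:main}, and let $(U_1,\dots,U_{\ell-1})$ be uniformly distributed on the simplex $U_b\ge0$, $\sum_b U_b=1$. As $g\to\infty$, the random variable $a(C)/g$ on $\mathcal H_{g,\ell}(\F_q)$ converges in distribution to
\[
\frac1{\ell-1}\sum_{i=1}^{\ell-1}\left|\sum_{b=1}^{\ell-1}\left(\fr{\frac{pib}{\ell}}-\fr{\frac{ib}{\ell}}\right)U_b\right|.
\]
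\end{thm}

For example, when $\ell=3$ and $p\equiv2\pmod3$ the limit is uniform on $[0,1/3]$.

When $p\equiv1\pmod\ell$ the limit is $0$. In that case one expects $a(C)$ itself to have a limiting distribution. We do not prove this, and we do not expect the bound $O(\log g)$ to be sharp. Our results do not determine the typical $p$-rank either.

\subsection{Earlier work and outline of the paper}

The statistical study of the $p$-torsion of Jacobians over a fixed finite field was begun by Cais, Ellenberg and Zureick-Brown \cite{CEZB}. They proposed a random model, and found numerically that hyperelliptic curves appear to deviate from it. Garton, Thunder and Weir \cite{GTW} treated hyperelliptic curves in characteristic $3$, where the Cartier operator depends linearly on $f$. They found the exact distribution of the $a$-number for cubefree $f$, and their results are more precise than Corollary \ref{cor:hyp} when $p=3$. Sankar \cite{Sankar} studied ordinariness for Artin--Schreier curves, and for superelliptic curves in characteristic $2$.

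Bounds that hold for every curve are due to Re \cite{Re} and, for cyclic covers, to Elkin \cite{Elkin}. The inequality $a(C)\ge a_0(C)$ appears in \cite{Elkin}, where it is also shown to be an equality when $p=2$. For hyperelliptic curves Elkin's upper bound is $a(C)<(1-2/p)g+2$. Over a field such as $\F_7$, we know of no earlier result in the literature giving even $a(C)=o(g)$ for almost all hyperelliptic curves.

For the prime-to-$p$ part of the Jacobian there are two main techniques. Homological stability, as in \cite{EVW}, needs $q$ to be large. Smith's method, used in \cite{KPS}, concerns the prime dividing the degree of the cover. We use neither.

Our argument has three steps. First, we express $a(C)$ through the successive minima of lattices of rank $p-1$, and observe that adding one branch point moves the minima by a bounded amount. These lattices are modules of sections of Raynaud's sheaf of locally exact differentials \cite{Raynaud}, and for $p=3$ their minima were used in \cite{GTW}.

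Second, we add branch points $z,z^q,\dots,z^{q^{n-1}}$ with $z$ transcendental. A large gap between two minima singles out a subspace. This subspace is unchanged when the string is extended at either end, so it is stable under Frobenius and cannot depend on $z$. The whole string is then in general position with respect to it, which pushes the minima together.

Third, we specialize $z$ to a point of degree $n+t$. This fails only at the roots of a polynomial of degree $O(gq^n)$, so it usually succeeds once $t$ is a large multiple of $\log_q g$. The remaining $t$ conjugates account for the logarithm in Theorem \ref{thm:main}. Bounding points by the degree of a determinant involving Frobenius is in the spirit of St\"ohr and Voloch \cite{SV}, and the form of the resulting averaging inequality is borrowed from Eskin, Margulis and Mozes \cite{EMM}.

Section \ref{sec:setup} contains the first step, and Section \ref{sec:orbits} the other two. We prove Theorem \ref{thm:main} and Corollary \ref{cor:hyp} in Section \ref{sec:covers}, and Theorem \ref{thm:law} in Section \ref{sec:law}.

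\section{Background and setup}\label{sec:setup}

\subsection{From covers to divisors}

Put $\od=2g/(\ell-1)+2$. By the Riemann--Hurwitz formula, this is the number of geometric branch points of a cover of genus $g$. Let $\mathcal R_\od$ be the set of tuples $(D_1,\dots,D_{\ell-1})$ of reduced effective divisors on $\PP^1_{\F_q}$ with disjoint supports, whose degrees $\bd=(d_1,\dots,d_{\ell-1})$ satisfy
\begin{equation}\label{eq:degrees}
\sum_b d_b=\od,\qquad \sum_b b\,d_b\equiv0\pmod\ell .
\end{equation}
A place in the support of $D_b$ is said to have \emph{type} $b$.

By Kummer theory, each element of $\mathcal R_\od$ arises from exactly $\ell$ classes $f\in\F_q(x)^\times/\F_q(x)^{\times\ell}$, and the corresponding covers $y^\ell=f$ are geometrically isomorphic. The weighted count on $\mathcal H_{g,\ell}(\F_q)$ is proportional to the count of these classes \cite[Section 5.1]{source}. So we may regard $\Prob$ as the uniform measure on $\mathcal R_\od$.

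The next lemma is a weak form of the counts in \cite{BDFL,source}. We include its short proof.

\begin{lem}\label{lem:count}
There is a constant $c_0>0$ such that the number of tuples of reduced effective divisors with disjoint supports and degrees $\bd$ is $(c_0+o(1))q^{\sum d_b}$ as $\min_b d_b\to\infty$. Consequently $|\mathcal R_\od|\gg q^\od\od^{\ell-2}$.
\end{lem}

\begin{proof}
The generating series is $\prod_v(1+\sum_b u_b^{\deg v})=H(u)\prod_b(1-qu_b)^{-1}$, where $v$ runs over all places and
\[
H(u)=\prod_b(1-u_b)^{-1}\prod_v\Bigl[\Bigl(1+\sum_b u_b^{\deg v}\Bigr)\prod_b(1-u_b^{\deg v})\Bigr].
\]
Each bracket is $1$ plus terms of degree at least $2\deg v$. Hence the power series $H$ converges absolutely at $(1/q,\dots,1/q)$, to a positive number $c_0$. The count divided by $q^{\sum d_b}$ is a partial sum of this series, which gives the first assertion. The second follows because $\gg\od^{\ell-2}$ solutions of \eqref{eq:degrees} have $\min d_b\ge\od/(2\ell)$.
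\end{proof}

Let $\Prob_\bd$ be the measure under which the $D_b$ are independent, and $D_b$ is uniform among \emph{all} effective divisors of degree $d_b$. There are $(q^{d+1}-1)/(q-1)\le 2q^d$ effective divisors of degree $d$. Thus, for any set $\mathcal A$ of tuples of effective divisors,
\begin{equation}\label{eq:compare}
\Prob(\mathcal A)\ll \od^{2-\ell}\sum_{d_1+\dots+d_{\ell-1}=\od}\Prob_\bd(\mathcal A).
\end{equation}

\subsection{Lattices of exact differentials}

Let $k$ be an algebraically closed field of characteristic $p$. Put
\[
r=p-1,\qquad R=k[x^p],\qquad B=\bigoplus_{j=0}^{r-1}Rx^j,\qquad V=\bigoplus_{j=0}^{r-1}k(x^p)x^j .
\]
A polynomial $w$ lies in $B$ if and only if its derivative $w^{(p-1)}$ vanishes, and if and only if $\Car(w\,dx)=0$.

Let $M\subset B$ be an $R$-submodule, and let $\deg M$ be the set of degrees of its nonzero elements. This set is stable under adding $p$. In each residue class modulo $p$ that it meets, choose an element of $M$ of least degree. Order the chosen elements $w_1,\dots,w_j$ so that their degrees are
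\[
\lambda_1(M)<\dots<\lambda_j(M).
\]
They generate $M$, as one sees by cancelling leading terms. Their degrees are distinct modulo $p$, so $\deg\sum c_iw_i=\max\deg(c_iw_i)$ for $c_i\in R$. Hence they form a basis of $M$, which we call \emph{reduced}, and every element of $M$ of degree less than $\lambda_i(M)$ lies in the span of $w_1,\dots,w_{i-1}$.

It follows that $\lambda_i(M')\ge\lambda_i(M)$ for every submodule $M'\subset M$ of rank at least $i$. Set $\hgt M=\sum_i\lambda_i(M)$. If $M'\subset M$ have the same rank, then $\dim_k M/M'$ is the cardinality of $\deg M\setminus\deg M'$, and so
\begin{equation}\label{eq:index}
\hgt M'=\hgt M+p\dim_k M/M' .
\end{equation}

Call a nonzero polynomial $F\in k[x]$ \emph{admissible} if its roots have multiplicity at most $r$. For such $F$, define
\[
M(F)=B\cap F\,k[x],\qquad \lambda_i(F)=\lambda_i(M(F))\quad(1\le i\le r).
\]
The map $B\to k[x]/(x-\alpha)^e$ is surjective for $e\le r$, and its target is killed by $x^p-\alpha^p\in R$. By the Chinese remainder theorem in $R$, the map $B\to k[x]/(F)$ is surjective. By \eqref{eq:index}, the mean of the $\lambda_i(F)$ is therefore
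\begin{equation}\label{eq:mean}
\mu(F)=\frac{r-1}{2}+\frac{p\deg F}{r}.
\end{equation}
We measure how far the minima are from their mean by
\[
\delta_j(F)=\sum_{i=1}^j\bigl(\mu(F)-\lambda_i(F)\bigr),\qquad \delta(F)=\max_{0\le j\le r}\delta_j(F).
\]
The $\delta_j$ play the role of a Harder--Narasimhan polygon. They do not change when $k$ is enlarged. We have $\delta_0=\delta_r=0$, $\delta_1=\mu-\lambda_1$ and $\delta_{r-1}=\lambda_r-\mu$, so
\begin{equation}\label{eq:spread}
\lambda_r(F)-\lambda_1(F)\le2\delta(F).
\end{equation}
Also $\lambda_i(1)=i-1$, which gives $\delta(1)\le p^2$.

For a $k(x^p)$-subspace $W\subset V$ of dimension $j$, put
\[
\delta(F,W)=j\mu(F)-\hgt(M(F)\cap W).
\]
Let $W_j(F)\subset V$ be the span of the elements of $M(F)$ of degree at most $\lambda_j(F)$. It is spanned by the first $j$ vectors of a reduced basis. By the remarks above,
\begin{equation}\label{eq:sub}
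\delta(F,W)\le\delta_j(F),\qquad\text{with equality for } W=W_j(F).
\end{equation}
We call $j\in\{1,\dots,r-1\}$ a \emph{break} of $F$ if $\lambda_{j+1}(F)-\lambda_j(F)>p$.

\begin{lem}\label{lem:step}
Let $F$ be admissible with $F(\alpha)\ne0$, and let $G=F\cdot(x-\alpha)^e$ with $0\le e\le r$.
\begin{enumerate}
\item We have $\delta(G)\le\delta(F)+p^2$.
\item If $e=0$ or $e=r$, then $\delta(G)=\delta(F)$.
\item If $j$ is a break of $F$, then $W_j(G)=W_j(F)$.
\end{enumerate}
\end{lem}

\begin{proof}
The inclusions $(x-\alpha)^pM(F)\subset M(G)\subset M(F)$ give
\[
\lambda_i(F)\le\lambda_i(G)\le\lambda_i(F)+p .
\]
Since $\mu(G)\le\mu(F)+p$, this proves (1).

If $j$ is a break of $F$, then $\lambda_j(G)<\lambda_{j+1}(F)$. So the first $j$ vectors of a reduced basis of $M(G)$ lie in $W_j(F)$, which proves (3).

The expansion of an element of $B$ in powers of $x-\alpha$ has no term of degree $p-1$. Hence $M(G)=(x-\alpha)^pM(F)$ when $e=r$, which proves (2).
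\end{proof}

\subsection{From covers to lattices}

Take $k=\overline\F_q$ and a cover $y^\ell=\prod_{\alpha\in k}(x-\alpha)^{n_\alpha}$ with $0\le n_\alpha<\ell$. Let $n_\infty\in\{0,\dots,\ell-1\}$ be congruent to $-\sum_{\alpha\in k} n_\alpha$ modulo $\ell$. We use the standard description of regular differentials \cite[Section 2]{Elkin}:
\[
H^0(C,\Omega^1)=\bigoplus_{i=1}^{\ell-1}\mathcal D_i,\qquad
\mathcal D_i=\{u\,\phi_i\,dx: u\in k[x],\ \deg u<h_i\},
\]
where $\phi_i=y^{-i}\prod_{\alpha\in k}(x-\alpha)^{\lfloor in_\alpha/\ell\rfloor}$ and $h_i$ is given by \eqref{eq:hi}. Define
\[
e_i(b)=p\fr{\frac{ib}\ell}-\fr{\frac{pib}\ell}\in\{0,\dots,r\},\qquad
F_i=\prod_{\alpha\in k}(x-\alpha)^{e_i(n_\alpha)} .
\]
The polynomial $F_i$ is admissible, and it lies in $\F_q[x]$ when the cover is defined over $\F_q$.

\begin{prop}\label{prop:kernel}
We have
\[
0\le a(C)-a_0(C)\le\sum_{i=1}^{\ell-1}\delta(F_i).
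\]
If $|h_{pi}-h_i|\ge2\delta(F_i)$ for all $i$, then $a(C)=a_0(C)$.
\end{prop}

\begin{proof}
Fix $i$ and put $N=\deg F_i+h_{pi}$. The quotient $\phi_{pi}/\phi_i^p$ lies in $k(x)$, and comparing orders shows that it equals $cF_i$ for some $c\in k^\times$. Thus
\[
\Car(u\,\phi_{pi}\,dx)=\phi_i\,\Car(c\,uF_i\,dx),
\]
which vanishes exactly when $uF_i\in B$. So the kernel of $\Car$ on $\mathcal D_{pi}$ has dimension
\[
\kappa=\#\{n<N: n\in\deg M(F_i)\}.
\]
Put also
\[
\kappa'=\#\{n\ge N: n\in\deg B\setminus\deg M(F_i)\}.
\]

Summing $e_i(n_\alpha)$ over $\alpha\in\PP^1(k)$ gives $\deg F_i+e_i(n_\infty)=p(h_i+1)-(h_{pi}+1)$, and hence $\lfloor N/p\rfloor=h_i$. Therefore $\deg B$ has $N-h_i$ elements below $N$. The set $\deg B\setminus\deg M(F_i)$ has $\deg F_i$ elements in all, so
\[
\kappa=N-h_i-(\deg F_i-\kappa')=h_{pi}-h_i+\kappa'.
\]
Equivalently, $\kappa=\max(h_{pi}-h_i,0)+\min(\kappa,\kappa')$.

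Suppose that $\kappa$ and $\kappa'$ are both positive. Then $\kappa\le N-\lambda_1(F_i)$ and $\kappa'\le\lambda_r(F_i)-N$, so $\kappa+\kappa'\le2\delta(F_i)$ by \eqref{eq:spread}. This gives $\min(\kappa,\kappa')\le\delta(F_i)$ and $|h_{pi}-h_i|=|\kappa-\kappa'|<2\delta(F_i)$. Summing over $i$ proves both assertions.
\end{proof}

\section{Frobenius orbits}\label{sec:orbits}

In this section $F\in\F_q[x]$ is admissible and $1\le e\le r-1$. Our aim is to show that multiplying $F$ by $P^e$, for a random irreducible polynomial $P$ of large degree, tends to decrease $\delta$. We begin with a generic piece of a Frobenius orbit. Let $z$ be transcendental over $\F_q$, take $k=\overline{\F_q(z)}$, and for $n\ge0$ set
\[
G_n=F\prod_{i=0}^{n-1}\bigl(x-z^{q^i}\bigr)^e .
\]

\begin{prop}\label{prop:rigid}
For all $n\ge0$, we have $\delta(G_n)\le\max(\delta(F)-n,0)+p^3$.
\end{prop}

\begin{proof}
Let $j$ be a break of $G_n$, and put $W=W_j(G_n)$. We first show that $W$ is defined over $\F_q$.

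Let $\varphi$ be the automorphism of $k(x)$ that fixes $x$ and raises the elements of $k$ to the $q$th power. It preserves $B$ and degrees. So $j$ is a break of $\varphi(G_n)$, and $W_j(\varphi(G_n))=\varphi(W)$. Since $\varphi(F)=F$, we have
\[
G_n\cdot\bigl(x-z^{q^n}\bigr)^e=G_{n+1}=\varphi(G_n)\cdot(x-z)^e .
\]
Two applications of Lemma \ref{lem:step}(3) now give
\[
W=W_j(G_{n+1})=\varphi(W).
\]
The reduced echelon basis of $W$ with respect to $1,x,\dots,x^{r-1}$ is unique, so it is fixed by $\varphi$ and has coordinates in $\F_q(x^p)$. After clearing denominators and multiplying by $F^p$, we obtain a basis $v_1,\dots,v_j$ of $W$ that lies in $M(F)\cap\F_q[x]$.

The $v_i$ are linearly independent over $k(x^p)$, which is the field of constants of $d/dx$. Their Wronskian is therefore a nonzero element of $\F_q[x]$, and it vanishes at none of the transcendental points $z^{q^i}$. It follows that the image of $M(F)\cap W$ in $k[x]/(x-z^{q^i})^e$ has dimension at least $\min(j,e)$ for each $i$. By the Chinese remainder theorem in $R$,
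\[
\dim_k\frac{M(F)\cap W}{M(G_n)\cap W}\ \ge\ n\min(j,e).
\]
Using \eqref{eq:index} and \eqref{eq:mean}, and the fact that $j$ and $e$ lie between $1$ and $r-1$, we get
\[
\delta(G_n,W)-\delta(F,W)\le np\Bigl(\frac{je}{r}-\min(j,e)\Bigr)
=-\frac{np}{r}\min(j,e)\bigl(r-\max(j,e)\bigr)\le-n .
\]
By \eqref{eq:sub}, we have proved that
\begin{equation}\label{eq:break}
\delta_j(G_n)\le\delta(F)-n\qquad\text{for every break $j$ of $G_n$.}
\end{equation}

Now write $\lambda_i,\mu,\delta_i$ for the invariants of $G_n$, and choose $j$ with $\delta_j$ maximal. We may assume $0<j<r$. Since $\delta_{j+1}\le\delta_j$, we have $\mu\le\lambda_{j+1}$. Let $j_0$ be the largest index at most $j$ that is either $0$ or a break. For $j_0<i\le j$ we have $\mu-\lambda_i\le\lambda_{j+1}-\lambda_i\le pr$. Hence $\delta_j\le\delta_{j_0}+pr^2$, and \eqref{eq:break} completes the proof.
\end{proof}

Next we specialize $z$. For $\alpha\in\overline\F_q$, let $G_{n,\alpha}$ be the result of putting $z=\alpha$ in $G_n$.

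\begin{lem}\label{lem:special}
Let $L\ge\max(\deg G_n,1)$ be an integer. There is a nonzero $\Delta_n\in\F_q[z]$ of degree at most $2p^2Lq^n$ with the following property: if $\Delta_n(\alpha)\ne0$ and $G_{n,\alpha}$ is admissible, then $\delta(G_{n,\alpha})=\delta(G_n)$. One can take $\Delta_0=1$.
\end{lem}

\begin{proof}
The case $n=0$ is clear. Let $G$ be admissible of degree at most $L$. Since $G^pB\subset M(G)$, every $\lambda_i(G)$ is less than $2pL$. For $s\ge0$, the integer $\deg G+s$ lies in $\deg M(G)$ exactly when $c_s(G)=(x^sG)^{(p-1)}$ is a linear combination of $c_0(G),\dots,c_{s-1}(G)$. So the $\lambda_i(G)$ are determined by $\deg G$ and the ranks of the initial segments of the sequence $(c_s(G))_{s<2pL}$.

The coefficients of $c_s(G_n)$ are elements of $\F_q[z]$ of degree at most $e(1+q+\dots+q^{n-1})\le pq^n$. Keep those $c_s(G_n)$ with $s<2pL$ that are not linear combinations of their predecessors, and let $\Delta_n$ be a nonzero maximal minor of their coefficient matrix. Its degree is at most $2pL\cdot pq^n$. If $\Delta_n(\alpha)\ne0$, the chosen vectors remain independent at $z=\alpha$. Ranks cannot increase under specialization, so the rank of every initial segment is preserved.
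\end{proof}

We can now average over irreducible polynomials. Put
\[
\theta=\frac1{2p^3},\qquad K=32p^2q^{3/2}.
\]

\begin{prop}\label{prop:average}
Let $m\ge1$ and $L\ge\deg F+em$ be integers. Let $\mathcal P$ be a set of at least $q^m/(4m)$ monic irreducible polynomials of degree $m$ in $\F_q[x]$, none of which divides $F$. Then
\[
\frac1{|\mathcal P|}\sum_{P\in\mathcal P}q^{\theta\,\delta(FP^e)}\le KL\left(q^{\theta(\delta(F)-m)}+1\right).
\]
\end{prop}

\begin{proof}
For $P\in\mathcal P$, let $t=t(P)$ be the least element of $\{0,\dots,m\}$ such that $P(z)$ does not divide $\Delta_{m-t}$. It exists because $\Delta_0=1$. Let $\alpha$ be a root of $P$. Then $G_{m-t,\alpha}$ is admissible, and $FP^e=G_{m,\alpha}$ is obtained from it by adding $t$ further roots. By Proposition \ref{prop:rigid}, Lemma \ref{lem:special} and Lemma \ref{lem:step}(1),
\[
\delta(FP^e)\le\max(\delta(F)-m+t,0)+p^3+p^2t\le\max(\delta(F)-m,0)+p^3(t+1).
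\]
Thus
\[
q^{\theta\,\delta(FP^e)}\le\left(q^{\theta(\delta(F)-m)}+1\right)q^{(t+1)/2}.
\]

If $t(P)=t\ge1$, then $P$ divides $\Delta_{m-t+1}$, and there are at most $2p^2Lq^{m-t+1}/m$ such $P$. So the proportion of $\mathcal P$ with $t(P)=t$ is at most $8p^2Lq^{1-t}$. This also holds trivially for $t=0$. The average of $q^{(t(P)+1)/2}$ is therefore at most $8p^2Lq^{3/2}\sum_{t\ge0}q^{-t/2}\le KL$.
\end{proof}

\section{$\ell$-Cyclic covers}\label{sec:covers}

We will apply Proposition \ref{prop:average} to the branch places of large degree, one after another. First we check that the places of small degree are usually negligible. For a nonempty set $I\subset\{1,\dots,\ell-1\}$ and a real number $y\ge1$, put
\[
d_I=\sum_{b\in I}d_b,\qquad s_I=\sum_{b\in I}\ \sum_{\substack{v\le D_b\\ \deg v<y}}\deg v,
\]
where $v$ runs over places.

\begin{lem}\label{lem:anatomy}
\begin{enumerate}
\item Let $\Phi$ be a fixed real linear form in $\bd$ whose coefficients are not all equal. For $Y\ge1$, we have $\Prob(|\Phi(\bd)|\le Y)\ll Y/\od$.
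\item For fixed $\eta>0$, we have $\Prob(s_I\ge\eta d_I)\ll y/\od$. If $I=\{1,\dots,\ell-1\}$, this probability is $\ll\exp(-\eta\od/y)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), choose two coordinates whose coefficients differ. There are $O(\od^{\ell-3})$ choices for the other coordinates, and then $O(Y)$ choices for these two. Now use \eqref{eq:compare}.

For (2), note that a uniform effective divisor of given degree contains a given effective divisor $D$ with probability at most $q^{-\deg D}$. Expanding the product over places, we obtain
\[
\EE_\bd\exp(s_I/y)\le\prod_{\deg v<y}\Bigl(1+q^{-\deg v}\bigl(\exp(\deg v/y)-1\bigr)\Bigr)^{|I|}
\le\exp\Bigl(\frac{2\ell}{y}\sum_{\deg v<y}\frac{\deg v}{q^{\deg v}}\Bigr)\ll1 .
\]
Hence $\Prob_\bd(s_I\ge\eta d_I)\ll\exp(-\eta d_I/y)$. If $I$ contains all types, then $d_I=\od$, and \eqref{eq:compare} gives the bound $\exp(-\eta\od/y)\ll y/\od$. Otherwise, each value of $d_I$ is taken by $O(\od^{\ell-3})$ vectors $\bd$, and $\sum_{d\ge0}\exp(-\eta d/y)\ll y$. We conclude again by \eqref{eq:compare}.
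\end{proof}

\begin{thm}\label{thm:tail}
For $1\le i\le\ell-1$ and $T\ge0$, we have
\[
\Prob\bigl(\delta(F_i)\ge T\bigr)\ll g^2q^{-\theta T}+\frac{\log g}{g}.
\]
When $\ell=2$, the last term can be replaced by $\exp(-cg/\log g)$ for some $c=c(q)>0$.
\end{thm}

\begin{proof}
Let $I$ be the set of types $b$ with $1\le e_i(b)\le r-1$. By Lemma \ref{lem:step}(2), we may delete from $F_i$ all roots of the other types without changing $\delta(F_i)$. If $I$ is empty, then $\delta(F_i)=\delta(1)\le p^2$ and there is nothing to prove. Assume that $I$ is not empty, and put
\[
L=p\od,\qquad y=\frac2\theta\log_q(KL),\qquad \eta=\frac1{4p^2}.
\]
Then $y\geq 2$, and for $m\ge y$ we have
\begin{equation}\label{eq:y}
KLq^{-\theta m}\le q^{-\theta m/2},\qquad q^m\ge 16\od .
\end{equation}
Let $\mathcal B$ be the event $s_I\ge\eta d_I$. By Lemma \ref{lem:anatomy}(2), its probability is $O(\log g/g)$, and is $O(\exp(-cg/\log g))$ when $\ell=2$.

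We condition on the following data: the branch places of degree less than $y$, with their types, and the number of branch places of each degree $m\ge y$ and each type. These data determine whether $\mathcal B$ holds, and we suppose that it does not. The conditional distribution is obtained by choosing the places of degree at least $y$ one at a time, each uniformly among the places of the required degree that have not yet been chosen. Indeed, every configuration arises in the same number of ways.

We choose the places with types in $I$ first. They correspond to monic irreducible polynomials $P_1,\dots,P_w$. Denote their degrees by $m_1,\dots,m_w$ and their types by $b_1,\dots,b_w$, so that $w\le\od$ and $\sum_s m_s=d_I-s_I$. Let $H_0$ be the factor of $F_i$ supported on the places of degree less than $y$ with types in $I$, and set
\[
H_s=H_{s-1}P_s^{e_i(b_s)}\qquad(1\le s\le w).
\]
Then $\delta(F_i)=\delta(H_w)$, and $\delta(H_0)\le p^2+p^2s_I$ by Lemma \ref{lem:step}(1).

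For $m\ge y$ there are at least $(q^m-2q^{m/2})/m\ge q^m/(2m)$ monic irreducible polynomials of degree $m$, and at most $\od/m$ of them have already been chosen. So $P_s$ is uniform in a set of at least $q^{m_s}/(4m_s)$ polynomials that do not divide $H_{s-1}$. Writing $\EE$ for the conditional expectation, Proposition \ref{prop:average} and \eqref{eq:y} give
\[
\EE\,q^{\theta\,\delta(H_s)}\le q^{-\theta m_s/2}\,\EE\,q^{\theta\,\delta(H_{s-1})}+KL .
\]
Iterating, and using $s_I<d_I/(4p^2)$, we find
\[
\EE\,q^{\theta\,\delta(F_i)}\le q^{\theta\left(p^2+p^2s_I-(d_I-s_I)/2\right)}+KL\od\le q^{\theta p^2}+Kp\,\od^2\ll g^2 .
\]
This bound is uniform in the conditioning data. By Markov's inequality, the probability that $\delta(F_i)\ge T$ and $\mathcal B$ fails is $O(g^2q^{-\theta T})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T=6p^3\log_q g$, so that $q^{-\theta T}=g^{-3}$. By Theorem \ref{thm:tail}, with probability $1-O(\log g/g)$ we have $\delta(F_i)<T$ for all $i$. The first assertion now follows from Proposition \ref{prop:kernel}.

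Suppose that $p\not\equiv1\pmod\ell$. By \eqref{eq:hi}, the difference $h_{pi}-h_i$ is a linear form in $\bd$ with coefficients $\fr{pib/\ell}-\fr{ib/\ell}$. These coefficients sum to zero, and the one with $b=1$ is nonzero, so they are not all equal. By Lemma \ref{lem:anatomy}(1), with probability $1-O(\log g/g)$ we have $|h_{pi}-h_i|>2T$ for all $i$. The second assertion then follows from Proposition \ref{prop:kernel}.
\end{proof}

\subsection{Hyperelliptic curves}

When $\ell=2$ we have $a_0(C)=0$, and Proposition \ref{prop:kernel} says that $a(C)\le\delta(F_1)$.

\begin{proof}[Proof of Corollary \ref{cor:hyp}]
The tail bound follows from the case $\ell=2$ of Theorem \ref{thm:tail}. Given $s$, take $T=2p^3(s+2)\log_q g$. Since $a(C)\le g$, the average of $a(C)^s$ is at most
\[
T^s+g^s\Prob(a(C)\ge T)=T^s+O_s(1). \qedhere
\]
\end{proof}

\section{Distribution of the $a$-number on the moduli space}\label{sec:law}

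It remains to find the distribution of $a_0(C)$, which depends only on $\bd$.

\begin{proof}[Proof of Theorem \ref{thm:law}]
By Theorem \ref{thm:main}, the difference $(a(C)-a_0(C))/g$ tends to $0$ in probability. This settles the case $\ell=2$, so assume $\ell\ge3$. By \eqref{eq:hi} and the relation $2g=(\ell-1)(\od-2)$,
\[
\frac{a_0(C)}{g}=\frac1{\ell-1}\sum_{i=1}^{\ell-1}\left|\sum_{b=1}^{\ell-1}\left(\fr{\frac{pib}{\ell}}-\fr{\frac{ib}{\ell}}\right)\frac{d_b}{\od-2}\right| .
\]
It therefore suffices to show that $\bd/\od$ converges in distribution to the uniform measure on the simplex.

By Lemma \ref{lem:anatomy}(1), we have $\min_b d_b>\sqrt\od$ with probability tending to $1$. By Lemma \ref{lem:count}, all solutions of \eqref{eq:degrees} in this range have the same probability, up to a factor $1+o(1)$.

Moving one unit from $d_1$ to $d_2$ increases $\sum_b b\,d_b$ by one. So for every $\od$, the integer solutions of \eqref{eq:degrees} form a coset of one fixed sublattice of index $\ell$ in the lattice $\sum_b d_b=0$. After scaling by $1/\od$, the points of these cosets with nonnegative coordinates become equidistributed in the simplex. This completes the proof.
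\end{proof}

For $\ell=3$ and $p\equiv2\pmod3$, we have $a_0(C)=|d_1-d_2|/3$. The limit is then $|U_1-U_2|/3=|2U_1-1|/3$ with $U_1$ uniform on $[0,1]$, which gives the example in the introduction.

\begin{thebibliography}{BDF+16}

\bibitem[BDF+16]{source}
A.~Bucur, C.~David, B.~Feigon, N.~Kaplan, M.~Lal\'in, E.~Ozman, and M.~M.~Wood.
\newblock The distribution of $\F_q$-points on cyclic $\ell$-covers of genus $g$.
\newblock {\em Int. Math. Res. Not.}, 2016(14):4297--4340, 2016.

\bibitem[BDFL10]{BDFL}
A.~Bucur, C.~David, B.~Feigon, and M.~Lal\'in.
\newblock Statistics for traces of cyclic trigonal curves over finite fields.
\newblock {\em Int. Math. Res. Not.}, 2010(5):932--967, 2010.

\bibitem[CEZB13]{CEZB}
B.~Cais, J.~S.~Ellenberg, and D.~Zureick-Brown.
\newblock Random Dieudonn\'e modules, random $p$-divisible groups, and random curves over finite fields.
\newblock {\em J. Inst. Math. Jussieu}, 12(3):651--676, 2013.

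\bibitem[Elk11]{Elkin}
A.~Elkin.
\newblock The rank of the Cartier operator on cyclic covers of the projective line.
\newblock {\em J. Algebra}, 327:1--12, 2011.

\bibitem[EVW16]{EVW}
J.~S.~Ellenberg, A.~Venkatesh, and C.~Westerland.
\newblock Homological stability for Hurwitz spaces and the Cohen--Lenstra conjecture over function fields.
\newblock {\em Ann. of Math. (2)}, 183(3):729--786, 2016.

\bibitem[EMM98]{EMM}
A.~Eskin, G.~Margulis, and S.~Mozes.
\newblock Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture.
\newblock {\em Ann. of Math. (2)}, 147(1):93--141, 1998.

\bibitem[GTW24]{GTW}
D.~Garton, J.~L.~Thunder, and C.~Weir.
\newblock The distribution of $a$-numbers of hyperelliptic curves in characteristic three.
\newblock arXiv:2403.00120, 2024.

\bibitem[KPS26]{KPS}
P.~Koymans, C.~Pagano, and M.~Shusterman.
\newblock Chowla's non-vanishing conjecture over $\F_q(T)$.
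\newblock arXiv:2609.11855, 2026.

\bibitem[KR09]{KR}
P.~Kurlberg and Z.~Rudnick.
\newblock The fluctuations in the number of points on a hyperelliptic curve over a finite field.
\newblock {\em J. Number Theory}, 129(3):580--587, 2009.

\bibitem[Oda69]{Oda}
T.~Oda.
\newblock The first de Rham cohomology group and Dieudonn\'e modules.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 2:63--135, 1969.

\bibitem[Ray82]{Raynaud}
M.~Raynaud.
\newblock Sections des fibr\'es vectoriels sur une courbe.
\newblock {\em Bull. Soc. Math. France}, 110:103--125, 1982.

\bibitem[Re01]{Re}
R.~Re.
\newblock The rank of the Cartier operator and linear systems on curves.
\newblock {\em J. Algebra}, 236(1):80--92, 2001.

\bibitem[San19]{Sankar}
S.~Sankar.
\newblock Proportion of ordinarity in some families of curves over finite fields.
\newblock Preprint, 2019.

\bibitem[SV86]{SV}
K.-O.~St\"ohr and J.~F.~Voloch.
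\newblock Weierstrass points and curves over finite fields.
\newblock {\em Proc. London Math. Soc. (3)}, 52(1):1--19, 1986.

\end{thebibliography}
\end{document}
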